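\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}
\usepackage{paralist}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\AFL}{\mathcal{A}_{\mathsf{FL}}}
\newcommand{\Obar}{\overline{O}}

\begin{document}
\title{Improved Approximation Algorithms\\for Parity-Constrained Facility Location Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{parity-constrained facility location}, each facility specifies whether, if opened, it must serve an odd or an even number of clients. The aim is to minimize the opening costs plus the metric assignment distances. Kim, Shin, and An introduced this problem and obtained the ratio $6.464$. We give a $2.624$-approximation algorithm. When all facilities are even-constrained, we give a $2$-approximation algorithm, improving on the recent ratio $2.218$ of Abbasi et al.

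The main obstacle in the general case is that an odd-constrained facility of the initial solution may have to be closed. For each such facility we prepare a separate solution for its clients, and we select the facilities to close by computing a minimum-weight general factor. In the all-even case, a greedy algorithm collects a reserve at every facility it opens, and this reserve helps to pay for the one client that the facility may lose. We also give a $2$-approximation algorithm for the parity-constrained $k$-center problem. This improves the previous ratio of $6$ and is optimal unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\noindent{\small\textbf{Keywords:} facility location, parity constraints, approximation algorithms, general factors, $k$-center}

\section{Introduction}

Parity requirements are often tractable in isolation: matchings and $T$-joins~\cite{EJ} satisfy them at minimum cost. Much less is known about their price when they are added to a problem that is already hard. Metric \emph{facility location} is a good place to study this price, because its approximability is now known exactly. Guha and Khuller~\cite{GK} proved a hardness threshold of about $1.463$. A long line of algorithms~\cite{CG,JMMSV,MYZ,Li} approached it, and it was recently attained~\cite{OAI,HMM} using the iterative rounding framework of Byrka et al.~\cite{Byrka}.

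Kim, Shin, and An~\cite{KSA} introduced the \emph{$O$-facility location problem}, in which an open facility must serve an odd number of clients if it belongs to a given set $O$, and an even number otherwise. From a $\rho$-approximation for the unconstrained problem they derived the ratio $3\rho+2$. This was $6.464$ at the time and is about $6.39$ today. They noted that a bi-factor subroutine helps, but their bound counts the initial assignment three times and the optimum twice, so it cannot give a ratio below $5$. We know of no better analysis for general $O$. For $O=\emptyset$ they obtained $2\rho$, which Abbasi, B\"ohm, Byrka, Mohammadi, and Shin~\cite{ABBMS} improved to $2.218$ by LP rounding. For the bottleneck variant, the \emph{parity-constrained $k$-center problem}, Kim et al.\ obtained the ratio $6$.

This paper improves all three ratios. Our main result is Theorem~\ref{thm:general}.

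\begin{theorem}\label{thm:even}
The $\emptyset$-facility location problem has a $2$-approximation algorithm.
\end{theorem}

\begin{theorem}\label{thm:general}
For arbitrary $O$, the $O$-facility location problem has a $2.624$-approximation algorithm.
\end{theorem}

\begin{theorem}\label{thm:center}
The parity-constrained $k$-center problem has a $2$-approximation algorithm. No smaller ratio is possible unless $\mathrm{P}=\mathrm{NP}$.
\end{theorem}

Section~\ref{sec:even} and Appendix~\ref{app:even} treat the all-even case. As in~\cite{ABBMS}, we first open facilities and then match the clients. If the first step ignores parity, the matching may add the whole optimal assignment cost; this is where the ratio $2.218$ comes from. However, the clients that have to move can be chosen to form a forest, so each is attributed to one facility, either ours or optimal. We modify the greedy algorithm of Jain et al.~\cite{JMMSV} so that every facility saves money for the client attributed to it.

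Section~\ref{sec:general} treats the general case. We keep two ideas of~\cite{KSA}: to repair an unconstrained solution, and to analyze the repair on the graph that joins each client's initial and optimal facilities, opening or closing at most one facility per component. In~\cite{KSA}, all clients of a closed facility move to a single substitute. We instead solve a new facility location instance on these clients, and recover what they had paid for the closed facility. The clients are then scattered, so that closing is no longer an edge of a $T$-join. It is described by the degree set $\{0,1,3,5,\dots\}$, which the weighted general factor algorithm~\cite{DP,Kob} can handle.

Appendix~\ref{app:center} treats $k$-center. It shows that adding or exchanging one center in the net of Khuller and Sussmann~\cite{KS} is always enough.

\paragraph{Future directions.}
The two min-sum ratios are not known to be tight. The best lower bound we know for either is the unconstrained threshold of about $1.463$, and we do not decide whether parity raises it. A nearer goal is the ratio $2$ for arbitrary $O$. The difficulty is that closing a facility splits an optimal cluster into two parts, and our analysis charges the opening cost of that cluster for each part. Our guarantees are also relative to the integral optimum, so they do not answer the question in~\cite{KSA} about a strong LP relaxation for general $O$.

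\section{Preliminaries}

\paragraph{Problem definition.}
The input consists of facilities $F$, clients $D\ne\emptyset$, opening costs $f:F\to\mathbb{Q}_{\ge0}$, a rational metric $c$ on $F\cup D$ (zero distances are allowed), and a set $O\subseteq F$. Let $\Obar:=F\setminus O$. The \emph{load} of $i$ in an assignment $\sigma:D\to F$ is $|\sigma^{-1}(i)|$. The assignment is \emph{feasible} if every nonzero load is odd on $O$ and even on $\Obar$. Its cost is $\sum_{i\in\sigma(D)}f(i)+\sum_{j\in D}c(\sigma(j),j)$. A facility without a constraint is modeled by one copy of each parity~\cite{KSA}. We assume that the instance is feasible.

\paragraph{Notation.}
A function applied to a set denotes the sum of its values, as in $f(S)$. We write $x^+:=\max\{x,0\}$ and $\mathrm{dist}(j,S):=\min_{i\in S}c(i,j)$, where $\min\emptyset:=\infty$. Fix an optimal assignment $\sigma^*$, and let $S^*:=\sigma^*(D)$ and $c^*_j:=c(\sigma^*(j),j)$. The optimum is $f(S^*)+c^*(D)$.

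\paragraph{The greedy procedure.}
For $\lambda>0$ and $\mu\ge0$, the procedure $\textsc{Greedy}(\lambda,\mu)$ increases a time $t$ from $0$ and maintains a set $U$ of opened facilities, initially empty. Client $j$ has the \emph{value} $v_j(t):=\min\{t,\mathrm{dist}(j,U)\}$ and \emph{offers} $(v_j(t)-c(i,j))^+$ to each facility $i$.

When the offers to some $i\notin U$ sum to $\lambda f(i)+\mu t$, every client \emph{pays} its offer, $i$ enters $U$, and we set $t_i:=t$. Facilities open one at a time, and the offers are updated after each opening. In particular, facilities of cost zero open at time $0$. At the first time $\alpha_j$ with $\mathrm{dist}(j,U)\le t$, client $j$ \emph{connects} to a nearest facility of $U$. It later switches whenever a strictly closer facility opens. Nothing changes after time $\max_j\alpha_j$, and the procedure can be simulated in polynomial time.

From now on, $U$ is the final set, $\sigma(j)$ is the final facility of $j$, and $d_j:=c(\sigma(j),j)=\mathrm{dist}(j,U)$.

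\begin{observation}\label{obs:greedy}
The procedure has the following properties.
\begin{compactenum}[(a)]
\item For all $a\in F$ and $t\ge0$, we have $\sum_{j\in D}(v_j(t)-c(a,j))^+\le\lambda f(a)+\mu t$.
\item We have $\alpha_j=\min_{i\in U}\max\{t_i,c(i,j)\}$. Hence $|\alpha_j-\alpha_k|\le c(j,k)$ for all $j,k\in D$.
\item Once $j$ is connected, its payments so far plus the distance to its current facility equal $\alpha_j$. Hence $\alpha(D)=d(D)+\sum_{i\in U}(\lambda f(i)+\mu t_i)$.
\end{compactenum}
\end{observation}
\begin{proof}
Offers are continuous between openings and cannot increase at an opening, and offers to an open facility are zero. This gives (a). Part (b) restates the definition of $\alpha_j$. The identity in (c) holds when $j$ first connects, and each later payment equals the decrease in its distance.
\end{proof}

$\textsc{Greedy}(\lambda,0)$ is the algorithm of Jain et al.~\cite{JMMSV} with the opening costs scaled as in~\cite{CG,MYZ}. Mahdian, Ye, and Zhang bounded its factor-revealing program, with the following consequence.

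\begin{lemma}[\cite{JMMSV,MYZ}]\label{lem:myz}
In $\textsc{Greedy}(\lambda,0)$, every $a\in F$ and $A\subseteq D$ satisfy
$\alpha(A)\le 1.11\,\lambda f(a)+1.78\sum_{j\in A}c(a,j)$.
\end{lemma}

\paragraph{Additional tools.}
The rounding of~\cite{OAI,HMM} turns a fractional solution of the standard facility location LP into an integral solution. Its cost is at most the fractional opening cost plus $1+2/e<1.74$ times the fractional assignment cost, up to an arbitrarily small relative error. We apply it to an LP optimum with the two costs weighted accordingly, and need only the following weaker statement.

\begin{lemma}[\cite{OAI,HMM}]\label{lem:afl}
There is a polynomial-time algorithm $\AFL$ for unconstrained metric facility location whose output costs at most $1.01F_0+1.78C_0$ whenever the instance has a solution with opening cost $F_0$ and assignment cost $C_0$.
\end{lemma}

Given a graph with a set of allowed degrees at each vertex, a \emph{factor} is an edge set in which every vertex has an allowed degree.

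\begin{lemma}[\cite{Cor,DP,Kob}]\label{lem:factor}
Suppose that, at every vertex, consecutive allowed degrees differ by at most two. For arbitrary rational edge weights, one can in polynomial time find a minimum-weight factor or decide that no factor exists.
\end{lemma}

A \emph{$T$-join} is an edge set whose odd-degree vertices are exactly those of $T$. It exists if and only if every component contains an even number of vertices of $T$. We also use the following fact.

\begin{observation}\label{obs:leaf}
Every nonempty vertex set $M$ of a connected graph $K$ contains a vertex $s$ such that $M\setminus\{s\}$ is empty or lies in a single component of $K-s$.
\end{observation}
\begin{proof}
Take a leaf, or the only vertex, of a minimal subtree containing $M$.
\end{proof}

\section{$2$-Approximation for the All-Even Case}\label{sec:even}

In this section $O=\emptyset$, so $|D|$ is even.

\paragraph{Our algorithm.}
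For each $i\in F$, add a \emph{pendant} facility $i^\circ$ of opening cost zero, joined to $i$ by an edge of length $f(i)/2$, and extend $c$ by shortest paths. Run $\textsc{Greedy}(1,\frac12)$ on the enlarged instance. Then find a minimum-cost perfect matching on $D$, where the pair $\{j,k\}$ costs $\min_{i\in U}[c(i,j)+c(i,k)]$, and assign each matched pair to a facility that attains this minimum. Finally, move the clients of each pendant $i^\circ$ to $i$.

The output is feasible. The last step does not increase its cost, because a used pendant has at least two clients and each of them saves $f(i)/2$. Note that facility $i\in U$ collects $t_i/2$ more than its opening cost; we call this amount its \emph{reserve}. Appendix~\ref{app:even} shows that the output costs at most $\frac74f(S^*)+2c^*(D)$.

\section{General Case}\label{sec:general}

\subsection{Our algorithm}

\paragraph{Outline.}
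We compute an initial solution that ignores parity. For each of its odd-constrained facilities, we prepare a replacement to be used if that facility is closed. A factor of an auxiliary graph then determines which facilities to close and which clients to move. A final correction step handles replacements that rely on facilities that have themselves been closed.

\paragraph{Initial solution.}
Run $\textsc{Greedy}(\frac54,0)$. Let $S:=\sigma(D)\subseteq U$ and $B_i:=\sigma^{-1}(i)$. A client is \emph{fresh} if it never switched, and \emph{returning} otherwise. Define the \emph{share} of client $j$ as $\theta_j:=\frac45\alpha_j+\frac15d_j$. By Observation~\ref{obs:greedy}(c), $\theta_j-d_j$ is $\frac45$ of the payments of $j$, and
\begin{equation}\label{eq:shares}
\theta(D)=f(U)+d(D).
\end{equation}

\paragraph{Replacements.}
For $i\in S\cap O$, let $F_i:=(U\setminus\{i\})\cup\Obar$. We call $i$ \emph{closable} if $F_i\neq\emptyset$. For each closable $i$, we compute a set $H_i\subseteq\Obar\setminus U$ in two steps. For $j\in B_i$, let $\sigma'(j)$ denote a nearest facility in $(U\setminus\{i\})\cup H_i$, and let $d'_j$ be its distance from $j$.
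\begin{compactenum}
\item Run $\AFL$ on the fresh clients of $B_i$ and the facilities $F_i$, with opening cost $0$ on $U$ and $\frac54f$ elsewhere. Let $H_i$ be the set of facilities outside $U$ that it opens. If there are no fresh clients, let $H_i:=\emptyset$.
\item While some $h\in F_i$ satisfies $\sum_{j\in B_i}(d'_j-c(h,j))^+>\frac54f(h)$, add $h$ to $H_i$ and update $\sigma'$ and $d'$.
\end{compactenum}
The \emph{closing cost} of $i$ is $\kappa_i:=\max\{0,\Delta_i,\xi_i\}$, where
\begin{align*}
\Delta_i&:=f(H_i)+d'(B_i)-f(i)-d(B_i),\\
\xi_i&:=\max_{j,k\in B_i,\ j\ne k}\big[\min\{d'_j,d'_k\}-\min\{d_j,d_k\}-c(j,k)\big],
\end{align*}
and $\xi_i:=0$ if $|B_i|=1$. The term $\Delta_i$ is the cost of using the replacement. The term $\xi_i$ will pay for abandoning it during the correction step.

\paragraph{Construction of the auxiliary graph.}
The graph $G$ has vertex set $F\cup D$ and two types of weighted edges.
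\begin{compactitem}
\item (\emph{pair edges}) Any two clients $j,k$ are joined by an edge of weight $c(j,k)$.
\item (\emph{facility edges}) Each client $j$ is joined to each facility $i$. The weight is $0$ if $i=\sigma(j)$, is $c(i,j)$ if $i\in S\setminus\{\sigma(j)\}$, and is $f(i)+c(i,j)$ if $i\notin S$.
\end{compactitem}
Clients must have degree one, and facilities in $\Obar$ must have even degree. Facilities in $O$ must have odd degree or degree zero, except that zero is forbidden for a facility of $S\cap O$ that is not closable.

A factor $Z$ \emph{closes} $i\in S\cap O$ if $i$ has degree zero in $Z$. Its cost $\gamma(Z)$ is its weight plus the closing costs of the facilities it closes. The algorithm finds a factor $Z$ of minimum cost.

\begin{lemma}\label{lem:compute}
A factor that minimizes $\gamma$ can be found in polynomial time.
\end{lemma}
\noindent We prove this in Section~\ref{sec:deferred}.

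\paragraph{Parity correction.}
For every facility edge $(j,i)\in Z$, assign $j$ to $i$. The pair edges of $Z$ partition the remaining clients into \emph{pairs}. A facility is \emph{blocked} while it belongs to $O$ and has no client assigned to it. Relative to the current state, let
\[
(\hat\sigma(j),\hat d_j):=\begin{cases}(\sigma'(j),d'_j)&\text{if $\sigma(j)$ is blocked,}\\(\sigma(j),d_j)&\text{otherwise.}\end{cases}
\]
Apply the following operations to unassigned pairs for as long as possible, always giving priority to the first.
\begin{compactenum}[(i)]
\item If $\{j,k\}$ is a pair such that $\sigma(j)$ and $\sigma(k)$ are distinct and blocked, assign $j$ to $\sigma(j)$ and $k$ to $\sigma(k)$.
\item If $\{j,k\}$ is a pair such that $\hat d_j\le\hat d_k$ and $\hat\sigma(j)$ is blocked, assign $j$ to $\sigma'(j)$ and $k$ to $\sigma(j)$.
\end{compactenum}
Finally, write each remaining pair as $\{j,k\}$ with $\hat d_j\le\hat d_k$, and assign both clients to $\hat\sigma(j)$.

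\subsection{Analysis of the parity correction}

\begin{lemma}\label{lem:correct}
The resulting assignment is feasible and costs at most $\theta(D)+\gamma(Z)$.
\end{lemma}
\begin{proof}
After the facility edges are processed, every nonzero load has the required parity. In Operation~(ii), $\sigma(j)$ must be blocked, since otherwise $\hat\sigma(j)=\sigma(j)$ would not be. Thus $\sigma(j)$ and $\sigma'(j)=\hat\sigma(j)$ are distinct blocked facilities. Both lie in $U$, because the sets $H_i$ avoid $O$. Each operation therefore changes two loads in $U\cap O$ from zero to one. The last step adds pairs only to facilities that are not blocked. This proves feasibility.

Let $X_0$ be the set of facilities closed by $Z$, and let $X\subseteq X_0$ consist of those that are still blocked at the end. With $\hat d$ taken in the final state, \eqref{eq:shares} gives
\begin{equation}\label{eq:budget}
f(U\setminus X)+\sum_{i\in X}f(H_i)+\hat d(D)=\theta(D)+\sum_{i\in X}\Delta_i.
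\end{equation}
Every used facility lies in $U\setminus X$, lies in $H_i$ for some $i\in X$, or has its opening cost included in the weight of an edge of $Z$. The distance of a client $j$ on a facility edge is covered by $\hat d_j$ if the edge goes to $\sigma(j)$, and by the weight of the edge otherwise. A pair assigned in the last step costs at most $2\hat d_j+c(j,k)\le\hat d_j+\hat d_k+c(j,k)$.

It remains to consider a pair $\{j,k\}$ assigned by an operation.
\begin{compactitem}
\item In Operation~(i), it costs $d_j+d_k$.
\item In Operation~(ii) with $\sigma(k)\ne\sigma(j)$, the facility $\sigma(k)$ is not blocked, because Operation~(i) does not apply. Hence $d'_j\le d_k$, and the pair costs $d'_j+c(\sigma(j),k)\le d_k+d_j+c(j,k)$.
\item In Operation~(ii) with $\sigma(k)=\sigma(j)=i$, we have $d'_j\le d'_k$. By the definition of $\xi_i$, the pair costs $d'_j+d_k\le d_j+d_k+c(j,k)+\xi_i$.
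\end{compactitem}
In each case neither $\sigma(j)$ nor $\sigma(k)$ is blocked afterwards, so the final values are $\hat d_j=d_j$ and $\hat d_k=d_k$. The third case unblocks $i$. It therefore occurs only for $i\in X_0\setminus X$, and at most once for each such $i$.

The total cost is thus at most \eqref{eq:budget}, plus the weight of $Z$, plus $\sum_{i\in X_0\setminus X}\kappa_i$. Since $\Delta_i\le\kappa_i$, this is at most $\theta(D)+\gamma(Z)$.
\end{proof}

\subsection{Bounding $\gamma(Z)$}

Let $\Gamma$ be the multigraph on $S\cup S^*$ that has an edge between $\sigma(j)$ and $\sigma^*(j)$, possibly a loop, for each client $j$. We identify the edges with the clients. Let $M$ be the set of facilities in $O$ that belong to exactly one of $S$ and $S^*$.

We define two sets $R$ and $Y$ by selecting one facility from each component $K$ of $\Gamma$ that has an odd number of vertices in $M$.
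\begin{compactitem}
\item If $K$ has a vertex in $M\cap S^*$, put one such vertex into $R$.
\item Otherwise, apply Observation~\ref{obs:leaf} to $K$ and $M\cap V(K)$, and put the resulting vertex $i$ into $Y$.
\end{compactitem}
In the second case, $i\in (S\cap O)\setminus S^*$, and every facility of $S^*$ in $K$ belongs to $\Obar$ or to $S\setminus\{i\}$. Therefore
\begin{equation}\label{eq:available}
\emptyset\ne\sigma^*(B_i)\subseteq S^*\cap V(K)\subseteq F_i,
\end{equation}
and $i$ is closable.

\begin{lemma}\label{lem:exists}
There is a factor of cost at most $c^*(D)+f(R)+\sum_{i\in Y}\kappa_i$.
\end{lemma}
\begin{proof}
Let $T:=M\setminus(R\cup Y)$. By construction, every component of $\Gamma-Y$ has an even number of vertices in $T$, so $\Gamma-Y$ contains a $T$-join $N$. Send each client $j\in N$ to $\sigma(j)$, and every other client $j$ to $\sigma^*(j)$.

Compared with $\sigma^*$, this changes the parity of the load exactly on $T$. Consequently:
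\begin{compactitem}
\item each facility in $S\setminus Y$ receives a number of clients of its required parity;
\item each facility in $Y$ receives no client;
\item a facility in $S^*\setminus S$ receives an odd number of clients if it is in $R$, and an even number otherwise.
\end{compactitem}
Use a facility edge for every client $j$ sent to $S$; its weight is at most $c^*_j$. A client $j$ sent to $a\in S^*\setminus S$ has $\sigma^*(j)=a$. If $a\in R$, use the facility edge of one such client $j$, which has weight $f(a)+c^*_j$. Pair up all the other clients sent to $a$, noting that $c(j,k)\le c^*_j+c^*_k$. The resulting factor has weight at most $c^*(D)+f(R)$ and closes exactly $Y$.
\end{proof}

Now fix a component $K$ of $\Gamma$. Let $D_K$ be its set of clients, and let $f_K:=f(S^*\cap V(K))$. Partition any $A\subseteq D_K$ according to $\sigma^*$. To each part, apply Lemma~\ref{lem:myz}, and also Observation~\ref{obs:greedy}(a) at the end of the procedure. This gives
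\begin{align}
\tfrac45\alpha(A)&\le1.11f_K+1.424\,c^*(A),\label{eq:alpha}\\
\tfrac15d(A)&\le0.25f_K+0.2\,c^*(A).\label{eq:d}
\end{align}
In particular,
\begin{equation}\label{eq:theta}
\theta(D_K)\le1.36f_K+1.624\,c^*(D_K).
\end{equation}
The next lemma shows that closing a facility does not increase the coefficient of $c^*(D_K)$.

\begin{lemma}\label{lem:closing}
If $K$ contains $i\in Y$, then $\theta(D_K)+\kappa_i\le2.62f_K+1.624\,c^*(D_K)$.
\end{lemma}
\begin{proof}
Write $B:=B_i\subseteq D_K$. By \eqref{eq:available} and the stopping condition of Step~2,
\begin{equation}\label{eq:dprime}
d'(A)\le\tfrac54f_K+c^*(A)\qquad\text{for all }A\subseteq B.
\end{equation}
If $\kappa_i=0$, the claim follows from \eqref{eq:theta}. Two cases remain.

\medskip\noindent\emph{Case 1: $\kappa_i=\Delta_i$.}
Let $B^{\mathsf f}$ and $B^{\mathsf r}$ be the fresh and the returning clients of $B$. For $j\in B^{\mathsf r}$, let $r_j$ be its distance to the facility from which it switched to $i$. That facility lies in $U\setminus\{i\}$.

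A fresh client of $B$ paid nothing to facilities other than $i$. A returning client $j$ paid them $\alpha_j-r_j$, by Observation~\ref{obs:greedy}(c). The payments of $B$ to $i$ total at most $\frac54f(i)$. Hence
\begin{equation}\label{eq:refund}
\theta(B)-d(B)-f(i)\le\tfrac45\alpha(B^{\mathsf r})-\tfrac45r(B^{\mathsf r}).
\end{equation}
By \eqref{eq:available}, the restriction of $\sigma^*$ to $B^{\mathsf f}$ is a solution of the instance given to $\AFL$. Step~2 does not increase $\frac54f(H_i)+d'(B)$. Lemma~\ref{lem:afl} thus yields
\[
\tfrac54f(H_i)+d'(B)\le r(B^{\mathsf r})+1.01\cdot\tfrac54f_K+1.78\,c^*(B^{\mathsf f}).
\]
Add $\frac45$ of this inequality and $\frac15$ of \eqref{eq:dprime}, with $A=B$, to \eqref{eq:refund}. We obtain
\[
\theta(B)+\Delta_i\le\tfrac45\alpha(B^{\mathsf r})+1.26f_K+1.424\,c^*(B^{\mathsf f})+0.2\,c^*(B).
\]
Moreover, by \eqref{eq:alpha} and \eqref{eq:d},
\begin{align*}
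\theta(D_K\setminus B)+\tfrac45\alpha(B^{\mathsf r})
&=\tfrac45\alpha(D_K\setminus B^{\mathsf f})+\tfrac15d(D_K\setminus B)\\
&\le1.36f_K+1.424\,c^*(D_K\setminus B^{\mathsf f})+0.2\,c^*(D_K\setminus B).
\end{align*}
The sum of the last two inequalities is the claim.

\medskip\noindent\emph{Case 2: $\kappa_i=\xi_i>0$.}
Let $P=\{j,k\}$ attain $\xi_i$. We first show that
\begin{equation}\label{eq:pair}
\alpha(P)\le\tfrac54f_K+c^*(P)+c(j,k).
\end{equation}
Let $A$ be a nonempty subset of the clients that $\sigma^*$ assigns to a facility $a$. Before time $\min_{l\in A}\alpha_l$, every client of $A$ has value $t$. Observation~\ref{obs:greedy}(a) therefore gives $|A|\min_{l\in A}\alpha_l\le\frac54f(a)+c^*(A)$. If $\sigma^*(j)\ne\sigma^*(k)$, apply this to $\{j\}$ and to $\{k\}$. Otherwise, apply it to $P$ and use $|\alpha_j-\alpha_k|\le c(j,k)$. This proves \eqref{eq:pair}.

We now have two bounds on $\frac45\alpha(D_K)$. One is \eqref{eq:alpha} for $D_K$. The other is \eqref{eq:alpha} for $D_K\setminus P$ plus $\frac45$ of \eqref{eq:pair}. Their average is
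\[
\tfrac45\alpha(D_K)\le1.61f_K+1.424\,c^*(D_K)-0.312\,c^*(P)+0.4\,c(j,k).
\]
By \eqref{eq:d},
\[
\tfrac15d(D_K\setminus P)\le0.25f_K+0.2\,c^*(D_K)-0.2\,c^*(P).
\]
Finally, $d(P)\le2\min\{d_j,d_k\}+c(j,k)$, so the definition of $\xi_i$ and \eqref{eq:dprime} give
\[
\tfrac15d(P)+\xi_i\le\tfrac12d'(P)-0.8\,c(j,k)\le0.625f_K+0.5\,c^*(P)-0.8\,c(j,k).
\]
Adding these three inequalities yields $\theta(D_K)+\xi_i\le2.485f_K+1.624\,c^*(D_K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemmas~\ref{lem:correct} and~\ref{lem:exists}, the output is feasible and costs at most
\[
\theta(D)+f(R)+\sum_{i\in Y}\kappa_i+c^*(D).
\]
Each component $K$ contains at most one vertex of $R\cup Y$. If it has none in $Y$, then by \eqref{eq:theta} it contributes at most $2.36f_K+1.624\,c^*(D_K)$ to the first three terms. Otherwise, Lemma~\ref{lem:closing} bounds its contribution. Summing over the components, the cost is at most
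\[
2.62f(S^*)+2.624\,c^*(D).
\]
The algorithm calls $\AFL$ at most $|F|$ times, each run of Step~2 adds at most $|F|$ facilities, and each correction operation assigns a pair. With Lemma~\ref{lem:compute}, this shows that the running time is polynomial.
\end{proof}

Lemma~\ref{lem:afl} is used only in Case~1. If $\AFL$ is replaced by $\textsc{Greedy}(1,0)$, the constant $1.01$ becomes $1.11$, and the same proof gives the ratio $2.72$ without LP rounding.

\subsection{Deferred proof}\label{sec:deferred}

\begin{proof}[Proof of Lemma~\ref{lem:compute}]
For each closable $i$, add two vertices $u_i$ and $u'_i$, each required to have degree one. Add an edge $(u_i,u'_i)$ of weight $0$ and an edge $(u'_i,i)$ of weight $-\kappa_i$. For every client $j$, add an edge $(j,u_i)$ with the weight of $(j,i)$.

A factor of the new graph uses either $(u_i,u'_i)$, or $(u'_i,i)$ together with exactly one edge $(j,u_i)$. The second choice simulates the edge $(j,i)$ at a discount of $\kappa_i\ge0$. This discount can be taken once if $i$ has positive degree, and cannot be taken otherwise. Hence a minimum-weight factor of the new graph has weight $\min_Z\gamma(Z)-\sum_i\kappa_i$ and yields a minimizer of $\gamma$. Consecutive allowed degrees differ by at most two, so Lemma~\ref{lem:factor} applies.
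\end{proof}

\appendix

\section{Analysis for the All-Even Case}\label{app:even}

We exhibit a cheap way to pair the clients and serve the pairs from $U$. Form a bipartite multigraph with $U$ on one side, a disjoint copy of $S^*$ on the other, and an edge $(\sigma(j),\sigma^*(j))$ for each client $j$. Let $T$ be its set of odd-degree vertices. Since $\sigma^*$ is feasible, $T\subseteq U$.

Choose a rooted spanning tree of each component. Every component has an even number of vertices in $T$, so this forest contains a $T$-join $J$. We say that an edge of $J$ is \emph{owned} by its endpoint farther from the root. Each vertex owns at most one edge.

For $a\in S^*$, define
\[
\tau_a:=\min_{i\in U}\max\{t_i,c(a,i)\}.
\]
The pendant $a^\circ$ opens at time $0$, so $\tau_a\le f(a)/2$. Let $e_j:=c^*_j+\min\{d_j,\tau_{\sigma^*(j)}\}$ for $j\in J$, and $e_j:=d_j$ for $j\notin J$.

\begin{lemma}\label{lem:pairing}
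The matching found by the algorithm costs at most $e(D)$.
\end{lemma}
\begin{proof}
Each $i\in U$ has an even number of clients in $\sigma^{-1}(i)\setminus J$. Pair them up and serve them at $i$.

Each $a\in S^*$ is incident with an even number of edges of $J$. Pair these up as well. Such a pair $\{j,k\}$ can be served at $\sigma(j)$, at $\sigma(k)$, or at a facility that attains $\tau_a$. The best of these three choices costs at most $c^*_j+c^*_k+2\min\{d_j,d_k,\tau_a\}\le e_j+e_k$.
\end{proof}

Define the \emph{charge} of $j$ as
\[
q_j:=\begin{cases}\alpha_j-d_j+e_j-t_{\sigma(j)}/2&\text{if $j\in J$ is owned by its endpoint in $U$,}\\ \alpha_j-d_j+e_j&\text{otherwise.}\end{cases}
\]
Each reserve is subtracted at most once. By Observation~\ref{obs:greedy}(c) and Lemma~\ref{lem:pairing}, the output costs at most $f(U)+e(D)\le q(D)$.

\begin{lemma}\label{lem:star}
If $A$ is the set of clients that $\sigma^*$ assigns to $a\in S^*$, then $q(A)\le\frac74f(a)+2c^*(A)$.
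\end{lemma}
\begin{proof}
Write $\tau:=\tau_a$. Observation~\ref{obs:greedy}(b) gives $\alpha_j\le\tau+c^*_j$ for $j\in A$. Let $b_j$ be the limit of the offer $(v_j(t)-c^*_j)^+$ as $t\uparrow\tau$, or $0$ if $\tau=0$. Observation~\ref{obs:greedy}(a) gives $b(A)\le f(a)+\tau/2$. We claim that every $j\in A$ satisfies
\begin{equation}\label{eq:bids}
\min\{d_j,\tau\}\le c^*_j+b_j\qquad\text{and}\qquad\alpha_j\le2c^*_j+b_j.
\end{equation}
The second inequality is a per-client form of the bi-factor $(1,2)$ bound of~\cite{JMMSV}.

Both inequalities are clear if $\tau=0$, so let $\tau>0$. The first follows from $v_j(t)\ge\min\{t,d_j\}$. For the second, if $\alpha_j\ge\tau$, then $b_j\ge\tau-c^*_j\ge\alpha_j-2c^*_j$. Suppose that $\alpha_j<\tau$. Every facility opened before time $\tau$ is at distance at least $\tau$ from $a$, and hence at least $\tau-c^*_j$ from $j$. Thus $b_j\ge\tau-2c^*_j\ge\alpha_j-2c^*_j$. This proves \eqref{eq:bids}.

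Next, every $j\in A$ that is not owned by $a$ satisfies $q_j\le2c^*_j+b_j$:
\begin{compactitem}
\item If $j\notin J$, then $q_j=\alpha_j$, and the second inequality of \eqref{eq:bids} applies.
\item If $j\in J$ and $\alpha_j=d_j$, then $q_j\le e_j$, and the first inequality of \eqref{eq:bids} applies.
\item If $j\in J$ and $\alpha_j>d_j$, then $t_{\sigma(j)}\ge\alpha_j$ by Observation~\ref{obs:greedy}(b). Hence $q_j\le\alpha_j/2+c^*_j\le2c^*_j+b_j/2$.
\end{compactitem}
At most one client $j$ is owned by $a$, and it satisfies $q_j\le\alpha_j+c^*_j\le2c^*_j+\tau$. Therefore
\[
q(A)\le2c^*(A)+f(a)+\tfrac32\tau\le2c^*(A)+\tfrac74f(a).\qedhere
\]
\end{proof}

Summing Lemma~\ref{lem:star} over $a\in S^*$ proves Theorem~\ref{thm:even}.

\section{Parity-Constrained $k$-Center}\label{app:center}

\subsection{Preliminaries}

\paragraph{Problem definition.}
We are given a metric on a node set $V$, an integer $k$, and a label \textsf{odd}, \textsf{even}, or \textsf{unconstrained} on each node. An assignment of $V$ to a set of centers in $V$ is \emph{feasible} if every nonzero load agrees with the label of its center. As in~\cite{KSA}, a center need not be assigned to itself. We seek a feasible assignment to at most $k$ centers that minimizes the \emph{radius}, that is, the largest assignment distance.

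\paragraph{Guessing the optimum.}
Following~\cite{HS}, we try every possible optimal radius and join two nodes if their distance is at most this guess. For the correct guess, an optimal assignment stays within the components of the resulting graph, and we treat these separately.

Let $G=(V,E)$ therefore be connected, and measure distances by the number of edges. Suppose that $G$ has a feasible assignment $\sigma^*$ of radius at most $1$, with $k^*$ centers of nonzero load. It suffices to find a feasible assignment of radius at most $2$ with at most $k^*$ centers.

\subsection{Our algorithm}

If $|V|\ge2$ and some node $u$ is not labeled \textsf{even}, initialize $S$ with one neighbor of $u$. Otherwise, initialize it with any one node. As in~\cite{KS}, repeatedly add a node at distance exactly $3$ from $S$. In the end, every node is within distance $2$ of $S$, and the nodes of $S$ are at distance at least $3$ from each other. In particular, $u\notin S$.

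The \emph{candidates} are $S$ and all sets obtained from $S$ by adding one node or exchanging one node. For each candidate, test whether it admits a feasible assignment of radius at most $2$. This is a bipartite instance of Lemma~\ref{lem:factor}. Return a smallest candidate that passes the test, and reject the guess if there is none.

\subsection{Analysis}

\begin{lemma}\label{lem:switch}
Consider an assignment of radius at most $2$ and a tree on a subset $Q$ of its centers. Suppose that each tree edge has a \emph{switch}: a node that is assigned to a center in $Q$ and lies within distance $2$ of both ends of the edge. Suppose that the switches are distinct. Then the load parities of any even-sized subset of $Q$ can be flipped, without changing any other load parity or exceeding radius $2$.
\end{lemma}
\begin{proof}
Root the tree and unassign the switches. Proceeding from the leaves, give the switch between each non-root center and its parent to one of the two, so that the child obtains its desired parity. The total load of $Q$ is unchanged, so the root obtains its desired parity too.
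\end{proof}

Let $H$ be the graph on $S$ that joins nodes at distance exactly $3$. It is connected by construction. For a rooted tree in $H$ and a non-root vertex $t$, let $v_t$ be the neighbor of $t$ on a shortest path in $G$ to its parent. The nodes $v_t$ are distinct, lie outside $S$, and are within distance $2$ of both ends of their tree edges.

\begin{lemma}\label{lem:candidate}
Some candidate of size at most $k^*$ admits a feasible assignment of radius at most $2$.
\end{lemma}
\begin{proof}
The map $\sigma^*$ is injective on $S$, so $|S|\le k^*$. Suppose that $S$ contains an \textsf{unconstrained} node, or that its number of \textsf{odd} nodes has the parity of $|V|$. Then assign every node to a nearest center of $S$ and apply Lemma~\ref{lem:switch} to a spanning tree of $H$. Assume from now on that neither condition holds. Since $\sigma^*$ is feasible, it follows that not all nodes of $V$ are labeled \textsf{even}.

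\medskip\noindent\emph{Case 1: $|S|<k^*$.}
Here $|V|\ge2$, so the node $u\notin S$ was defined. Open $u$ and assign to it one node of $S$ within distance $2$. That node is not one of the $v_t$. The number of remaining nodes has the same parity as the number of \textsf{odd} nodes of $S$. Assign them to nearest centers of $S$, and apply Lemma~\ref{lem:switch} to a spanning tree of $H$.

\medskip\noindent\emph{Case 2: $|S|=k^*$.}
For each $v\in V$, there is a unique $o(v)\in S$ with $\sigma^*(o(v))=\sigma^*(v)$. The assignment $o$ has radius at most $2$. Call a center \emph{bad} if its load under $o$ has the wrong parity. By our assumption, the number of bad centers is odd.

By Observation~\ref{obs:leaf}, there is a bad center $s$ such that the other bad centers, if any, lie in one component $Q$ of $H-s$. Replace $s$ by $a:=\sigma^*(s)$, which is not in $S\setminus\{s\}$, and transfer the nodes assigned to $s$ to $a$. The center $a$ now serves exactly its cluster in $\sigma^*$, so its parity is correct. If $s$ was the only bad center, we are done.

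Otherwise, take a rooted spanning tree of $Q$. For each non-root $t$, the center $o(v_t)$ is within distance $3$ of $t$, and therefore lies in $Q\cup\{s\}$. If it always lies in $Q$, then Lemma~\ref{lem:switch} repairs the remaining bad centers, whose number is even.

If $o(v_t)=s$ for some $t$, then $a$ is within distance $1$ of $v_t$, and hence within distance $2$ of $t$. Attach $a$ to $t$ in the tree, and use the node $t$ itself as the switch of the new edge. This is allowed because $o(t)=t$ and the other switches lie outside $S$. All switches are now assigned to $Q\cup\{a\}$, and Lemma~\ref{lem:switch} again repairs the remaining bad centers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:center}]
Return the solution for the smallest guess at which every component succeeds and at most $k$ centers are used in total. By Lemma~\ref{lem:candidate}, this guess is at most the optimum. By the triangle inequality, the radius of the solution is at most twice the guess.

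When all nodes are \textsf{unconstrained}, the problem is the ordinary $k$-center problem, which is NP-hard to approximate within any ratio below $2$~\cite{HN}.
\end{proof}

\end{document}
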